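\documentclass{article}

\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PCSF}{\mathsf{PCSF}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}

\title{Evaluating predicatively computable set functions in one table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Arai proved that his predicatively computable set functions obey a polynomial size bound
on hereditarily finite sets, and are polynomial time computable on these sets and on binary strings.
We obtain the size bound and the time bound together, from one induction with three cases.
\end{abstract}

\section{Introduction}

Bellantoni and Cook \cite{BC} characterized polynomial time by distinguishing two kinds of arguments in a
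function $f(\vec{x}/\vec{a})$.
A recursion may run only over a \textit{normal} argument, one of the $\vec{x}$, and its earlier values may be
passed only to a \textit{safe} argument, one of the $\vec{a}$.
Beckmann, Buss and Friedman \cite{BBF} carried this discipline over to sets, where the recursion reads
\[
f(x,\vec{y}/\vec{a})=h(x,\vec{y}/\vec{a},\{f(z,\vec{y}/\vec{a}):z\in x\}).
\]
Arai \cite{Arai} isolated a subclass $\PCSF$ of their functions.
His main result is that its members are polynomial time computable on hereditarily finite sets,
and therefore on binary strings.

The difficulty is that this recursion branches.
The values $f(z,\vec{y}/\vec{a})$ for $z\in x$ may have large parts in common.
If their sizes are bounded one by one and added, the common parts are counted repeatedly and the estimate
becomes exponential.

We keep the arguments and the computed values in one growing transitive set, called a \textit{table},
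and count only the additions to it.
The induction hypothesis is this: whatever the table already holds,
the number of additions needed to evaluate $f(\vec{x}/\vec{a})$ is polynomial in the size of $\vec{x}$.
Additions made in successive evaluations can simply be summed.
Moreover the membership matrix of the table is the only data structure needed, so the same induction
bounds the running time.

Section \ref{sec:earlier} reviews the earlier proofs and the ideas borrowed here.
Section \ref{sec:class} recalls $\PCSF$ and an extension $\PCSF^{+}$, to which the argument applies without change.
Section \ref{sec:HF} carries out the induction, cf.\ Lemma \ref{lem:table}, and reads off
the size bound, cf.\ Theorem \ref{th:size}, and the time bounds, cf.\ Theorem \ref{th:dag} and Corollary \ref{cor:string}.
These correspond to Theorem 5.1, Theorem 5.7 and Corollary 5.8 of \cite{Arai}.
A condition on the numbering of output nodes in Theorem 5.7 cannot always be met as printed;
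we meet it whenever this is possible, cf.\ the first of the closing remarks.
The converse inclusion, that polynomial time string functions are definable in $\PCSF$, is a separate
lemma of \cite{Arai}, which we neither use nor reprove.

\section{Polynomial bounds for safe recursion}\label{sec:earlier}

The closest earlier work is the following. None of its results is assumed below.

\begin{enumerate}
\item
Arai \cite{Arai} first proves the size bound.
He strengthens it to a statement on whole families of values $f(\vec{X}/\vec{g}(\vec{X}/\vec{A}))$,
for all auxiliary functions $\vec{g}$ and all $\vec{X}$ in given transitive closures,
and treats recursion by a summation over ranks.
He then gives procedures for testing bisimilarity of graphs and for joining, collapsing and renumbering them.
A second induction, which evaluates recursions node by node, gives the time bound.

\item
Beckmann, Buss, Friedman, M\"uller and Thapen \cite{CRSF} prove an equivalence between $\PCSF^{+}$ and their
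Cobham recursive set functions, and show that the latter are polynomial time computable on strings.
This gives a second route to the time bound, and one that covers $\PCSF^{+}$.
Sizes are controlled there by definable embeddings into terms built from a smash function on sets.
That machinery also applies to infinite sets, which we do not consider.

\item
For free algebras, Dal Lago, Martini and Zorzi \cite{DMZ} evaluate ramified recursion in polynomial time by sharing subterms.
Danner and Royer \cite{DR} use \textit{poly-heap} bounds, that is, a polynomial in the normal arguments plus
the number of cells occupied jointly by the safe ones.
Avanzini and Dal Lago \cite{AD} combine a shared heap with memoization.
\end{enumerate}

Our table is a heap of this kind, and storing each object only once is the old technique of hash-consing \cite{Ershov,Goto}.
The contribution of this note is the choice of induction hypothesis in Lemma \ref{lem:table}.
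With it one needs no families of values, no embeddings, no separate procedures for bisimilarity or collapsing,
and no second induction.

\section{The classes $\PCSF$ and $\PCSF^{+}$}\label{sec:class}

There are five kinds of initial functions.

\begin{description}
\item[(Projection)] $\mathrm{proj}^{n,m}_{j}(x_{1},\ldots,x_{n}/x_{n+1},\ldots,x_{n+m})=x_{j}$.
\item[(Null)] $\mathrm{null}(-/-)=\emptyset$.
\item[(Pair)] $\mathrm{pair}(-/a,b)=\{a,b\}$.
\item[(Union)] $\mathrm{union}(-/a)=\bigcup a$.
\item[(Conditional$\in$)] $\mathrm{Cond}_{\in}(-/a,b,c,d)$ is $a$ if $c\in d$, and $b$ if $c\notin d$.
\end{description}

\noindent
The class $\PCSF^{+}$ of \cite{CRSF} is their closure under three schemes.

\begin{description}
\item[(Separation)]
\[
f(\vec{x}/\vec{a},c)=\{b\in c: h(\vec{x}/\vec{a},b)\neq\emptyset\}.
\]
\item[(Safe Composition)]
\[
f(\vec{x}/\vec{a})=h(\vec{r}(\vec{x}/-)/\vec{t}(\vec{x}/\vec{a})).
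\]
\item[(Predicative Set Recursion)]
\[
f(x,\vec{y}/\vec{a})=h(x,\vec{y}/\vec{a},\{f(z,\vec{y}/\vec{a}):z\in x\}).
\]
\end{description}

\noindent
Arai's class $\PCSF$ results when {\bf (Separation)} is allowed only for functions $h$ in whose
definition no normal argument occurs.
Thus $\PCSF\subseteq\PCSF^{+}$.

\section{Set functions on $\HF$}\label{sec:HF}

From now on arguments range over the set $\HF$ of hereditarily finite sets.
Polynomials have coefficients in $\omega$, and so are weakly monotonic.
Write $\TC(x)$ for the transitive closure of $x$, and $cT(x)=card(\TC(x))$.
For a list $\vec{x}=x_{1},\ldots,x_{n}$ put
\[
[\vec{x}]:=\TC(\{x_{1},\ldots,x_{n}\}),\qquad \|\vec{x}\|:=card([\vec{x}]).
\]
So $[\vec{x}]$ is the least transitive set having each $x_{i}$ as an element,
$[\vec{x},\vec{a}]=[\vec{x}]\cup[\vec{a}]$, and $\|x\|=cT(x)+1$.
The set $[\vec{a}]$ is written $\TC(\cup S(\vec{a}))$ in \cite{Arai}.

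\begin{theorem}\label{th:size}
Every $f(x_{1},\ldots,x_{n}/\vec{a})\in\PCSF^{+}$ has a polynomial $p_{f}$ such that, for all $\vec{x},\vec{a}$ in $\HF$,
\[
card(\TC(f(\vec{x}/\vec{a}))\setminus[\vec{a}])\leq p_{f}(cT(x_{1}),\ldots,cT(x_{n})).
\]
In particular $cT(f(\vec{x}/\vec{a}))\leq p_{f}(cT(x_{1}),\ldots,cT(x_{n}))+\|\vec{a}\|$.
\end{theorem}

\begin{definition}\label{df:table}
{\rm A \textit{table} is a finite list $T=(u_{1},\ldots,u_{N})$ of distinct sets, its \textit{entries},
such that $u_{i}\subseteq\{u_{1},\ldots,u_{i-1}\}$ for each $i$.
We also write $T$ for the set of entries, which is a transitive subset of $\HF$.

A table is stored as its $N\times N$ membership matrix, whose $i$-th row marks the elements of $u_{i}$.
An algorithm refers to an entry by its position.
}
\end{definition}

To \textit{enter} a set $b\subseteq T$, given by the positions of its elements, compare it with each row.
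If a row matches, return its position. Otherwise append $b$ and return the new position.
Since the entries are distinct, a row matches exactly when that entry equals $b$.
So the result is again a table, with at most one more entry, and it is found in polynomial time.
Appending does not change the positions of old entries.

\begin{lemma}\label{lem:table}
For each definition of a function $f(\vec{x}/\vec{a})\in\PCSF^{+}$ there are a polynomial $q_{f}$ and a
polynomial time algorithm $A_{f}$ with the following property.
Given any table $T$ and entries $\vec{x},\vec{a}$ of $T$, the algorithm appends at most $q_{f}(\|\vec{x}\|)$ entries to $T$
and returns the position of $f(\vec{x}/\vec{a})$ in the resulting table.
\end{lemma}

Let us first deduce Theorem \ref{th:size}.
Listing $[\vec{x},\vec{a}]$ in order of rank gives a table.
Running $A_{f}$ on it yields a transitive set with $f(\vec{x}/\vec{a})$ as an element. Hence
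\begin{equation}\label{eq:new}
card([f(\vec{x}/\vec{a})]\setminus[\vec{x},\vec{a}])\leq q_{f}(\|\vec{x}\|).
\end{equation}
As $\|\vec{x}\|\leq\sigma:=\sum_{i}(cT(x_{i})+1)$, the theorem holds with $p_{f}=\sigma+q_{f}(\sigma)$.
Observe that (\ref{eq:new}) for $f$ uses the lemma only for that same $f$.

\medskip
\noindent
\textit{Proof} of Lemma \ref{lem:table}.\hspace{2mm}
We use induction on the definition of $f$.
Let $N$ be the length of $T$, and $k$ the size $\|\cdot\|$ of the list of all normal arguments.
Then $k\leq N$, since $T$ is transitive.

\medskip
\noindent
{\bf (Initial functions and Separation)}\\
Here the value is a subset of $T$, because $T$ is transitive.
We find its elements and enter it, so $q_{f}=1$.
For an initial function the elements can be read off the matrix.
For $\{b\in c:h(\vec{x}/\vec{a},b)\neq\emptyset\}$, test each $b\in c$ as follows:
run $A_{h}$ on a fresh copy of $T$, see whether the returned entry has a nonzero row, and discard the copy.

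\medskip
\noindent
{\bf (Safe Composition)}\\
Run the algorithms for all the $r_{i}$ and $t_{j}$ one after another, each on the table left by the previous one.
This appends at most $e(k):=\sum_{i}q_{r_{i}}(k)+\sum_{j}q_{t_{j}}(k)$ entries.
Then run $A_{h}$ on the returned entries.
The $r_{i}$ have no safe arguments, so (\ref{eq:new}) for the $r_{i}$ gives $\|\vec{r}(\vec{x}/-)\|\leq k+e(k)$.
Thus we can take
\[
q_{f}(k)=e(k)+q_{h}(k+e(k)).
\]

\noindent
{\bf (Predicative Set Recursion)}\\
Here $k=\|x,\vec{y}\|$.
Find $[x]$ by following the matrix from $x$, and visit its elements $z$ in the order of $T$,
recording for each the position of $f(z,\vec{y}/\vec{a})$.
When $z$ is reached, every $w\in z$ has been visited.
So we can enter $b:=\{f(w,\vec{y}/\vec{a}):w\in z\}$, and then run $A_{h}$ on $(z,\vec{y}/\vec{a},b)$ to obtain $f(z,\vec{y}/\vec{a})$.
At the end return the position recorded for $x$.
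There are at most $k$ visits.
Each appends at most $1+q_{h}(k)$ entries, because $[z,\vec{y}]\subseteq[x,\vec{y}]$.
Thus we can take
\[
q_{f}(k)=k\cdot(1+q_{h}(k)).
\]

In all three cases $A_{f}$ makes $O(N+1)$ calls to algorithms supplied by the induction hypothesis,
each on a table of length at most $N+q_{f}(N)$.
The remaining work consists of reading, copying and entering in such tables, and takes polynomial time.
Hence $A_{f}$ runs in polynomial time.
\hspace*{\fill} $\Box$

\subsection{Graphs and strings}

It remains to translate the encodings of \cite{Arai} into tables and back.

\begin{definition}\label{df:dag}
{\rm A \textit{DAG} $G=(V,E,r)$ consists of a finite set $V\subset\omega$ of nodes, a set $E\subseteq V\times V$ of edges
with $a>b$ for all $(a,b)\in E$, and a root $r\in V$, which is the only node without an incoming edge.
It is coded by listing these data in binary.
Put
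\[
set_{G}(a)=\{set_{G}(b):(a,b)\in E\},\qquad set(G)=set_{G}(r).
\]
$G$ is \textit{fully collapsed} if $set_{G}$ is injective.
}
\end{definition}

\begin{theorem}\label{th:dag}
Every $f\in\PCSF^{+}$ has a polynomial time algorithm which, given arbitrary DAGs $\vec{G},\vec{H}$,
outputs a fully collapsed DAG $K$ with nodes $0,1,\ldots,cT(set(K))$ such that
\[
set(K)=f(set(\vec{G})/set(\vec{H})).
\]
\end{theorem}
\textit{Proof}.\hspace{2mm}
Start with the empty table.
For each input DAG $G$, go through its nodes $a$ in increasing order and enter $set_{G}(a)$,
whose elements have been entered before.
The table then has no more entries than the inputs have nodes.
Run $A_{f}$, and let $v$ be the returned entry.

Using the matrix, list $[v]$ as $v_{0},\ldots,v_{d}$ with $\|v_{0}\|\leq\cdots\leq\|v_{d}\|$.
Let $K$ have an edge $(i,j)$ iff $v_{j}\in v_{i}$.
Since $u\in w$ implies $\|u\|<\|w\|$, edges go downwards and $v_{d}=v$.
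Every other $v_{j}$ is an element of some $v_{i}$, so $K$ is a DAG with root $d=cT(v)$.
Finally $set_{K}(i)=v_{i}$ for all $i$, so $K$ is fully collapsed and $set(K)=v$.
\hspace*{\fill} $\Box$

\medskip
Binary strings are coded in \cite{Arai} by $\nu(\epsilon)=\emptyset$ and $\nu(si)=\langle i+1,\nu(s)\rangle$ for $i=0,1$,
where $\langle a,b\rangle=\{\{a\},\{a,b\}\}$ and $0,1,2$ are von Neumann ordinals.

\begin{corollary}\label{cor:string}
Let $f(\vec{x}/-)\in\PCSF^{+}$, and let $g$ be a function on binary strings such that
$f(\nu(\vec{s})/-)=\nu(g(\vec{s}))$ for all $\vec{s}$.
Then $g$ is polynomial time computable.
\end{corollary}
\textit{Proof}.\hspace{2mm}
Enter $0,1,2$, and then build the codes $\nu(\vec{s})$ by entering three sets for each bit.
Run $A_{f}$ to get the entry $\nu(g(\vec{s}))$.
The components $i+1$ and $\nu(t)$ of an entry $\nu(ti)$ are earlier entries, and can be read off the matrix.
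So we recover $g(\vec{s})$ bit by bit, in no more rounds than the table has entries.
\hspace*{\fill} $\Box$

\medskip
\noindent
{\bf Remarks}.
\begin{enumerate}
\item
Theorem 5.7 of \cite{Arai} assumes that the inputs are fully collapsed and \textit{balanced}, and asks the same of the output.
For a fully collapsed $G$, being balanced means that $a\leq\|set_{G}(a)\|$ for every node $a$.
The purpose is to keep the length of the code polynomial in $cT(set(G))$, which the numbering in Theorem \ref{th:dag} also does.

Taken literally, the condition cannot always be met.
The constant function whose value is the level $V_{4}$ of the cumulative hierarchy is in $\PCSF$.
The $16$ elements $u$ of $V_{4}$ are subsets of the four-element transitive set $V_{3}$, so all of them have $\|u\|\leq5$.
They cannot be given distinct numbers $\leq5$.

However, our $K$ is balanced whenever the value $v$ has any balanced and fully collapsed DAG.
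In such a DAG the sets $v_{0},\ldots,v_{i}$ are represented by $i+1$ distinct natural numbers, all at most $\|v_{i}\|$.
Hence $i\leq\|v_{i}\|$, as required.

\item
Discarding the copies in {\bf (Separation)} matters.
There is one test for each element of the safe argument $c$, so keeping the entries made during the tests
could make the number of additions depend on $c$.
The tests affect only the running time, which is allowed to depend on the whole table.
\end{enumerate}

\end{document}
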